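\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}

\title{Almost-Smooth Histograms with One Eviction per Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krauthgamer and Reitblat showed that an insertion-only streaming algorithm for an almost-smooth function yields a sliding-window algorithm, with space and update time larger by a factor $O(\eps^{-1}\log w)$, where $w$ is the window size. We give a simpler proof of their theorem, with the same approximation ratio, space, update time and success probability.

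Earlier analyses of smooth histograms prune the stored instances after every update until their values are geometrically spaced. We show that this invariant is unnecessary. Our algorithm has a fixed number of slots, and it evicts a single instance when they overflow. It keeps no expired instance and is never restarted. The analysis consists of a pigeonhole argument and a look at one eviction.
\end{abstract}

\section{Introduction}

Many data sources produce more items than can be stored, and only the recent items are of interest. In the \emph{streaming model}, an algorithm reads a sequence $\sigma_1,\sigma_2,\ldots$ once, using little memory. An \emph{insertion-only} algorithm for a function $f$ must estimate, upon a query at time $T$, the value of $f$ on $\sigma_1,\ldots,\sigma_T$. In the \emph{sliding-window} model of Datar, Gionis, Indyk and Motwani \cite{DGIM02}, it must instead estimate $f$ on the \emph{active window} $W$, which consists of the last $w$ items (or of all items, if $T<w$).

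Braverman and Ostrovsky \cite{BO07} reduced the second model to the first for \emph{smooth} functions. Their \emph{smooth histogram} starts an instance of the insertion-only algorithm at every item, and discards instances that lie between two others of similar value. Crouch, McGregor and Stubbs \cite{CMS13} applied this method to maximum matching, and Epasto, Lattanzi, Vassilvitskii and Zadimoghaddam \cite{ELVZ17} applied it to submodular maximization. Krauthgamer and Reitblat \cite{KR22} then proved a general theorem for \emph{almost-smooth} functions, a class that contains the monotone subadditive functions. For subadditive functions, Biabani, de Berg and Monemizadeh \cite{BBM21} later improved the approximation ratio. Our subject is the general theorem.

\subsection{Basic Terminology}

A \emph{segment} is a contiguous part of the stream, and $AB$ denotes the segment $A$ followed by the segment $B$. We abbreviate $f(\sigma_a,\ldots,\sigma_\tau)$ to $f[a,\tau]$. Logarithms are in base $2$ unless indicated, and $w\ge2$.

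\begin{defn}
For $\rho\ge1$, an algorithm \emph{$(\rho,\delta)$-approximates} $f$ if, for every fixed stream and every fixed query time, its answer lies in $[f(X),\rho f(X)]$ with probability at least $1-\delta$. Here $X$ is the whole input so far for an insertion-only algorithm, and $X=W$ for a sliding-window algorithm.
\end{defn}

\begin{rem}
Space is counted in bits and time in RAM operations. The update time of an insertion-only algorithm also bounds the time to initialize it and to read its estimate. The algorithm of \cite{KR22} is charged in the same way, as it performs both operations in every update.
\end{rem}

\subsection{Our Contribution}

We give a short, self-contained proof of the main theorem of \cite{KR22}.

\begin{thm}[Informal version of Theorem \ref{thm:main}]\label{thm:informal}
An insertion-only $C$-approximation of a $(c,d)$-almost-smooth function can be turned into a sliding-window $(1+\eps)dc^2C^2$-approximation by running $O(\eps^{-1}\log w)$ instances of it.
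\end{thm}

\paragraph{One Eviction per Update}
The proofs that we know, from \cite{BO07} to the recent exposition in \cite{SY26}, deduce the space bound from a spacing invariant: the values of the instances fall geometrically along the list. A single item can change all these values, so a pruning loop restores the invariant in every update.

However, an update creates only one instance, so it is enough to remove one. We fix the length of the list in advance. The space bound then holds by construction, whatever the random bits are. The pigeonhole principle shows that an overfull list always has a removable entry.

\paragraph{No Expired Instance}
The algorithm of \cite{KR22} also keeps the window sandwiched between its two oldest instances. The older one may have started arbitrarily long ago, so the proof needs a separate reduction to streams of length $2w$, which runs staggered copies of the whole structure. We discard every instance as soon as it expires, and always answer from the oldest one left. The sandwich invariant and the reduction both disappear. The answer is justified by one past event, the last eviction that took place ahead of the answering instance.

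\paragraph{Relation to Earlier Proofs}
Several ingredients are not ours. Running instances on suffixes and comparing their values is the idea of \cite{BO07}. The test on three consecutive instances is the one used in \cite{ELVZ17}, where it is applied exhaustively. Our Claim \ref{claim:last} is a variant of their Lemma 3.2, and the same idea appears in \cite{CMS13,KR22}. Alexandru and Konrad \cite{AK24} discard expired instances in their algorithm for interval selection. Summaries of fixed size that make one merge per arrival are familiar from other problems, see e.g.\ \cite{BT10}. Our closing chain of inequalities is essentially that of \cite{KR22}. What we add is the observation that a smooth histogram needs no exhaustive pruning, and the resulting proof of the general randomized theorem. Table \ref{tab:compare} summarizes the comparison.

\begin{table}[ht]
\centering\small
\begin{tabular}{|lllll|}
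\hline
Function & Instances & Pruning & Expired instance & Reference\\
\hline\hline
submodular max. & deterministic & exhaustive & kept & \cite{ELVZ17}\\
interval selection & deterministic & exhaustive & discarded & \cite{AK24}\\
almost-smooth & randomized & exhaustive & kept, with restarts & \cite{KR22}\\
almost-smooth & randomized & one eviction & discarded & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\caption{\label{tab:compare}Variants of the smooth histogram.}
\end{table}

\section{Sliding-Window Theorem for Almost-Smooth Functions}

\subsection{Almost-Smooth Functions}

The following notion is due to \cite{KR22}.

\begin{defn}\label{def:AS}
Let $c,d\ge1$ and $M\ge2$. A function $f$ on streams is \emph{$(c,d)$-almost-smooth with range $M$} if all consecutive segments $A,B,D$ satisfy the following.
\begin{enumerate}
\item Bounded: $f(A)\in\{0\}\cup[1/M,M]$.
\item $c$-left-monotone: $f(B)\le c\,f(AB)$.
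\item Almost smooth: for every $r\ge1$, if $f(AB)\le r\,f(B)$ then $f(ABD)\le dr\,f(BD)$.
\end{enumerate}
\end{defn}

Property 2 is trivial when $A$ is empty, and property 3 is trivial when $A$ or $D$ is empty.

\begin{rem}\label{rem:conventions}
Property 3 is the working form of almost-smoothness in \cite[Remark 2.2]{KR22}. For $f(AB)\neq0$ it follows from the inequality between ratios in their Definition 2.1. Property 1, with $M=\poly(w)$, spells out what their proof uses to count the instances; the lower bound on nonzero values is implicit there. Appendix \ref{app:conventions} shows that the theorem has to be read with these two conventions, as it is false without either of them.
\end{rem}

\subsection{The Main Theorem}

\begin{thm}[Formal version of Theorem \ref{thm:informal}]\label{thm:main}
Let $f$ be $(c,d)$-almost-smooth with range $M$, and let $C\ge1$. Suppose that for all $\eps,\delta\in(0,\frac12)$ some insertion-only algorithm $\Lambda$ $((1+\eps)C,\delta)$-approximates $f$ with space $s(\eps,\delta)$ and update time $t(\eps,\delta)$. Given $\eps,\delta\in(0,\frac12)$, put $p=\frac{\eps\delta}{2w\log w}$. Then there is a sliding-window algorithm that $\left((1+\eps)^3dc^2C^2,\delta\right)$-approximates $f$ with
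\[
\text{space}\quad O\!\left(\eps^{-1}\log M\cdot(s(\eps,p)+\log w)\right)
\qquad\text{and update time}\quad O\!\left(\eps^{-1}\log M\cdot t(\eps,p)\right).
\]
\end{thm}

For $M=\poly(w)$ this is exactly \cite[Theorem 2.7]{KR22}. We prove it in Section \ref{sec:proof}. The result on subadditive functions announced in \cite{KR22} follows by their argument, which we recall.

\begin{cor}
Suppose that $f$ satisfies property 1, and that $\max\{f(A),f(B)\}\le f(AB)\le f(A)+f(B)$ for all consecutive segments $A,B$. If $\Lambda$ is as above with $C=1$, then $f$ has a sliding-window $\left(2(1+\eps)^3,\delta\right)$-approximation within the bounds of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
If $f(AB)\le rf(B)$ with $r\ge1$, then $f(ABD)\le rf(B)+f(D)\le2rf(BD)$. Hence the theorem applies with $c=1$ and $d=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Set
\[
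\rho=(1+\eps)C,\qquad r=(1+\eps)\rho,\qquad m=\lceil\log_{1+\eps}M^2\rceil,\qquad k=2m+2 .
\]

An \emph{instance} consists of three independent copies of $\Lambda$ with parameters $(\eps,p)$. It reports the median of their outputs, changed to $M$ if it is above $M$ and to $0$ if it is below $1/M$. Let $y[a,\tau]$ be the report of the instance started at $\sigma_a$ after it reads $\sigma_\tau$. We regard all random bits as drawn in advance, so $y[a,\tau]$ is defined even if this instance is discarded before time $\tau$.

Call $y[a,\tau]$ \emph{accurate} if $f[a,\tau]\le y[a,\tau]\le\rho f[a,\tau]$. The median lies in this interval unless two of the copies fail, and by property 1 the truncation does not move it out. Thus, for all fixed $a\le\tau$,
\begin{equation}\label{eq:fail}
\Pr\left[\,y[a,\tau]\text{ is not accurate}\,\right]\le3p^2\le\delta/w^2 .
\end{equation}

The algorithm keeps an increasing list $L$ of start times, initially empty, with one instance for each entry.

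\begin{algorithm}[ht]
\caption{Histogram with $k$ slots}\label{alg:main}
\DontPrintSemicolon
\SetKwProg{Upon}{upon}{:}{}
\Upon{the arrival of $\sigma_\tau$}{
  if $\tau-w\in L$, remove it (it \emph{expires})\;
  append $\tau$ to $L$ with a new instance, and feed $\sigma_\tau$ to all instances\;
  \If{$|L|>k$}{
    find consecutive entries $a<i<b$ of $L$ with $y[a,\tau]\le(1+\eps)\,y[b,\tau]$\label{line:find}\;
    remove $i$ (it is \emph{evicted})\;
  }
}
\Upon{a query at time $T$}{
  \Return $cdr\cdot y[b,T]$, where $b=\min L$\;
}
\end{algorithm}

The next two claims hold for every outcome of the random bits, and they use nothing about $f$.

\begin{claim}\label{claim:exists}
Line \ref{line:find} always finds a triple.
\end{claim}

\begin{proof}
The list has at least $2m+3$ entries. Let $y_0,\ldots,y_{m+1}$ be the reports of its first, third, fifth, \ldots\ entries. If there is no triple, then $y_j>(1+\eps)y_{j+1}$ for $j=0,\ldots,m$. In particular $y_m>0$, so $y_m\ge1/M$. But then $y_0>(1+\eps)^my_m\ge M$, which is impossible.
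\end{proof}

Now fix a query time $T$. Let $q=\max\{1,T-w+1\}$ be the first position of the window, and let $b=\min L$ at the time of the query. The list contains $T$ and has no expired entry, so $q\le b\le T$.

\begin{claim}\label{claim:last}
There are $a\le q$ and $\tau\in[b,T]$ such that $\tau-a<w$ and $y[a,\tau]\le(1+\eps)\,y[b,\tau]$.
\end{claim}

\begin{proof}
If $b=q$, take $a=q$ and $\tau=T$. Otherwise $q,\ldots,b-1$ have all left $L$ without expiring, so they were all evicted. Let $i$ be the last of them to go, say at time $\tau$, with neighbors $a<i<b'$. Both neighbors outlived $i$, so neither is among $q,\ldots,b-1$. Hence $a<q$ and $b\le b'\le\tau$. As $b$ stays in $L$ from time $b$ to time $T$, it was in $L$ at time $\tau$, which forces $b'=b$. The inequality is now the test of line \ref{line:find}, and $\tau-a<w$ because $a$ had not expired.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
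By Claim \ref{claim:exists}, there are never more than $k+1=O(\eps^{-1}\log M)$ instances. Each takes $O(s(\eps,p)+\log w)$ bits, if its start time is stored as an age. An update feeds and reads each instance once and scans the list. This gives the space and time bounds.

There are at most $w^2$ pairs $(a,\tau)$ with $q\le\tau\le T$ and $0\le\tau-a<w$. By \eqref{eq:fail}, with probability at least $1-\delta$ all their reports are accurate. Assume this, and take $a$ and $\tau$ from Claim \ref{claim:last}. Then
\[
f[a,\tau]\le y[a,\tau]\le(1+\eps)\,y[b,\tau]\le r\,f[b,\tau].
\]
Property 3, with $D=(\sigma_{\tau+1},\ldots,\sigma_T)$, gives $f[a,T]\le dr\,f[b,T]$. Since $a\le q\le b$, we may use property 2 in the first and last steps of the chain
\[
f(W)\le c\,f[a,T]\le cdr\,f[b,T]\le\underbrace{cdr\,y[b,T]}_{\text{the answer}}\le cdr\rho\,f[b,T]\le c^2dr\rho\,f(W).
\]
Finally, $r\rho=(1+\eps)^3C^2$.
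\end{proof}

\begin{rem}
Which reports the algorithm reads depends on the instances' own random bits. This is why our union bound covers all the reports that could be read, whereas the one in \cite{KR22} counts those actually read. The median of three pays for the difference without changing $p$.
\end{rem}

\begin{rem}
The vertex-cover algorithm of \cite[Section 5.2]{KR22} goes beyond their main theorem, in that it extracts a solution from an instance that has read the entire window. Algorithm \ref{alg:main} need not hold such an instance, and we make no claim about that variant.
\end{rem}

\appendix

\section{Necessity of the Conventions in Remark \ref{rem:conventions}}\label{app:conventions}

This appendix is not used in the proof. We give two functions with $c=d=1$ that have exact insertion-only algorithms using $O(\log w)$ bits. Without our conventions, the theorem would promise a sliding-window $(2,\frac13)$-approximation of each in $O(\log^2w)$ bits. In fact both require $\Omega(w)$ bits. We use the one-way lower bound for \textsc{Index} \cite{KNR99}: if a message about $x\in\{0,1\}^\ell$ allows any requested bit $x_j$ to be recovered with probability at least $\frac23$, then it has $\Omega(\ell)$ bits. The message will be the memory of the algorithm after $w$ items.

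\paragraph{The Range of Values}
Let the items be integers in $\{1,\ldots,2w\}$, and let $f(X)=4^{-\min X}$. This function is at most $1$ and is computed by storing the minimum. It satisfies properties 2 and 3 with $c=d=1$, because $f(AB)=\max\{f(A),f(B)\}$. Given $x\in\{0,1\}^w$, feed the items $2i-x_i$ for $i=1,\ldots,w$. After $j-1$ further items equal to $2w$, the minimum of the window is $2j-x_j$, so a $2$-approximation of $f(W)$ reveals $x_j$. Thus a lower bound on nonzero values is needed. The integer-valued function $4^{2w}f$ shows likewise that a factor $\log w$ in the space bound presupposes an upper bound in terms of $w$.

\paragraph{The Value Zero}
Suppose that property 3 were replaced by the inequality
\[
\frac{f(B)}{f(AB)}\le d\cdot\frac{f(BD)}{f(ABD)},
\]
required only when both denominators are nonzero. Let the items be $0$, $1$ and markers $\#_1,\ldots,\#_w$. Put $f(X)=1$ if some marker $\#_h$ in $X$ is preceded in $X$ by at least $h$ ones, and $f(X)=0$ otherwise. This function is computed with a flag and a counter capped at $w$. It does not decrease when $X$ is extended on either side, so the inequality holds with $d=1$: its left side is $0$, or else both sides are $1$. Let $w=2\ell$. Given $x\in\{0,1\}^\ell$, feed $x_1,1-x_1,\ldots,x_\ell,1-x_\ell$. After $2j-2$ further zeros and the marker $\#_{\ell-j+1}$, the window contains $(1-x_j)+(\ell-j)$ ones. Hence $f(W)=1-x_j$, and any multiplicative approximation reveals $x_j$.

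\end{document}
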